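\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\co}{\colon\,}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\tG}{\widetilde G}
\newcommand{\tP}{\widetilde\Pi}
\newcommand{\tN}{\widetilde N}
\newcommand{\tM}{\widetilde M}
\newcommand{\tL}{\widetilde L}
\newcommand{\tI}{\widetilde{\mathrm I}}
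\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\id}{\mathrm{id}}

\title[Mirror symmetry for torus orientifolds]{Homological mirror symmetry\\ for torus orientifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct Fukaya categories for torus orientifolds, allowing flat
$B$-fields and arbitrary signs on the $O$-planes, and prove homological
mirror symmetry for them in every dimension, whenever the involution
preserves a polarized Lagrangian fibration. A symplectic involution is
mirror to an Azumaya algebra on a real abelian torsor. An antisymplectic
involution is mirror to a twisted Grothendieck duality. In particular,
all T-dualities among the ten orientifold theories on an elliptic curve,
including those between types IIA and IIB, come from equivalences of
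categories.
\end{abstract}
\keywords{orientifold, Fukaya category, mirror symmetry, T-duality, real
abelian variety, Azumaya algebra, category with duality}
\subjclass[2020]{Primary 53D37; Secondary 14F08, 14F22, 14G22, 81T30}

\maketitle

\section{Introduction}

\subsection{Background}
An orientifold of a K\"ahler manifold is specified by an involution,
holomorphic in type IIB and antiholomorphic in type IIA, together with a
$B$-field and signs on the components of the fixed set (the $O$-planes).
Doran, Mendez-Diez and Rosenberg \cite{DMR} found ten such theories on an
elliptic curve. These fall into three T-duality groupings, and within a
grouping the twisted $KR$-groups agree up to a shift.

Rosenberg \cite{Ros} proposed that these isomorphisms have an algebraic
origin. He confirmed this for the one duality that relates two type IIA
theories, by showing that a real genus-one curve without real points is
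derived equivalent to an Azumaya algebra on a real elliptic curve. (For an
extension to other torsors, see \cite{RR}.) The dualities between types IIA
and IIB should relate coherent sheaves to a Fukaya category. They were left
open in \cite[\S3]{Ros}, for want of a Fukaya category of an orientifold.

Here we solve this problem, for tori of any dimension. An involution puts
the following structures on the two categories of branes.
\begin{center}
\begin{tabular}{l|ll}
 & Fukaya category & coherent sheaves\\ \hline
type IIB & a real form & a duality\\
type IIA & a duality & a real form
\end{tabular}
\end{center}
Our main result, Theorem \ref{thm:main}, identifies the Fukaya category of a
torus orientifold, with this structure, with the derived category of an
explicit orientifold of the other type on the mirror abelian variety. It
also computes the mirror $O$-planes and their signs, and shows that every
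orientifold of the mirror occurs. Different Lagrangian fibrations of one
orientifold give different mirrors, which are therefore equivalent to one
another. Rosenberg's equivalence is the simplest instance.

The scope of the theorem is as follows. We work over a Novikov field. The
involution is affine and must preserve a polarized fibration, which is
automatic for the $2$-torus. We treat an orientifold together with the one
obtained by reversing all its signs, and dualities are compared up to
shift. These last two ambiguities only affect the degree shift in
$KR$-theory.

Mirror symmetry for tori without an involution is due to Polishchuk and
Zaslow \cite{PZ}, Fukaya \cite{Fuk}, Kontsevich and Soibelman \cite{KS},
Abouzaid and Smith \cite{AS}, and Abouzaid \cite{Ab}. We include a short
proof, because we need to know the images of specific branes. The theorem
of Lekili and Perutz \cite{LP} over $\bZ[[q]]$ contains the case of the
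trivial involution on the $2$-torus. Casta\~no-Bernard, Matessi and Solomon
\cite{CMS} conjectured that the involution which negates the fibres of a
Lagrangian fibration is mirror to $\mathbf R\mathcal Hom(-,\cO)$; for
tori this is a special case of Theorem \ref{thm:main}. The description of
orientifolds by dualities on brane categories goes back at least to
\cite{HW}. Our recipe for the mirror is an algebraic version of the Mackey
analysis behind topological T-duality for crystallographic groups
\cite{RosBC,GT}.

Section \ref{sec:tori} sets up orientifolds, their mirrors and their Fukaya
categories. Section \ref{sec:main} proves the main theorem, and Section
\ref{sec:ten} works out the ten elliptic curve theories.

\subsection{Notational convention}
Let $\Lambda$ be the field of series $\sum c_iq^{r_i}$ with $c_i\in\bC$,
$r_i\in\bR$ and $r_i\to\infty$. It is complete and algebraically closed.
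Complex conjugation acts on the coefficients, and its fixed field
$\Lambda_\bR$ is real closed. We write $\bH$ for Hamilton's quaternions over
$\Lambda_\bR$. If $U$ is the group of elements of valuation $0$, then
$\Lambda^\times=U\times q^\bR$.

To treat both types at once, we let $\kappa\co\Lambda^\times\to\Lambda^\times$
be \emph{conjugation in type} IIB and \emph{inversion in type} IIA. The type
always refers to the symplectic side. For either action of $C_2=\bZ/2$,
\begin{equation}\label{eq:coh}
H^2(C_2;\Lambda^\times)=\widehat H^0(C_2;\Lambda^\times)=\{\pm1\},\qquad
H^3(C_2;\Lambda^\times)=H^1(C_2;\Lambda^\times)=0 .
\end{equation}
For a $\Lambda$-linear category $\cC$, we let $\kappa\cC$ be the conjugate
category in type IIB and the opposite category in type IIA. Similarly
$\kappa\cE$ is the conjugate or the (derived) dual of a sheaf or vector
space $\cE$. All triangulated categories carry their dg or $A_\infty$
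enhancements, and $\cD(Y)$ is the bounded derived category of coherent
sheaves on $Y$.

\subsection{Review of Fukaya categories of tori}\label{sec:review}
Let $(W,\omega)$ be a real symplectic vector space of dimension $2n$, let
$\Pi\subset W$ be a lattice, and put $X=W/\Pi$. A flat \emph{$B$-field} is a
central extension $\widehat\Pi$ of $\Pi$ by $U$.

A \emph{brane} consists of a graded affine Lagrangian subspace
$\tL\subset W$ whose stabilizer $M\subset\Pi$ has rank $n$, and a
finite-dimensional $\Lambda$-representation $E$ of the preimage $\widehat M$
of $M$. We require that $U$ act by scalars and that $\widehat M$ preserve a
norm. The torus $L=\tL/M$ is given its translation-invariant spin
structure. We regard the brane as the $\widehat\Pi$-equivariant family of
all the translates of $\tL$, called its \emph{lifts}, each carrying a vector
space $E_{\tL}$. Holomorphic polygons are lifted to $W$ and counted with
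weight $q^{\mathrm{area}}$.

Since $\pi_2(X)=\pi_2(X,L)=0$, there is no bubbling, and the classical
construction \cite{Sei,AS} gives an $A_\infty$-category. Let $\cF(X)$ be its
split-closed triangulated envelope. We use the following standard
properties of Floer theory.
\begin{enumerate}
\item[(F1)] For transverse branes, $HF^*(L,L')$ is the sum of the spaces
$\Hom(E,E')$ over the intersection points. It lies in a single degree, and
products count holomorphic triangles. Also $HF^*(L,L)=H^*(L;\End E)$ as a
ring. An extension of representations on a fixed $\tL$ gives an exact
triangle whose connecting map is the extension class.
\item[(F2)] Morphism spaces are finite-dimensional, and composition
followed by a trace gives perfect pairings
$HF^i(K,K')\times HF^{n-i}(K',K)\to\Lambda$ for all objects $K,K'$
(see \cite[\S12]{Sei}, \cite[\S2]{ShF}).
\item[(F3)] Let $g$ be an affine automorphism of $W$ normalizing $\Pi$, with
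$g^*\omega=\omega$ (type IIB) or $g^*\omega=-\omega$ (type IIA). Suppose its
action on $\Pi$ is lifted to an automorphism of $\widehat\Pi$ acting on $U$
by $\kappa$. Then there is an equivalence $\kappa\cF(X)\to\cF(X)$ which
moves $\tL$ by $g$ and replaces $E$ by the transport of $\kappa E$. (For
the antisymplectic case see \cite{Sol} and \cite[Appendix B]{ShV}.)
\end{enumerate}
In (F3) we shall use only the effect of the equivalence on objects.

\section{Torus orientifolds and their Fukaya categories}\label{sec:tori}

\subsection{Orientifolds as group extensions}\label{sec:data}
A \emph{torus orientifold} of type IIB (respectively IIA) on $X$ consists of
the following:
\begin{itemize}
\item a group $G$ containing $\Pi$ with index $2$;
\item an affine action of $G$ on $W$, extending the translations, in which
the elements of $G\smallsetminus\Pi$ preserve (respectively reverse)
$\omega$;
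\item an extension $\widehat G$ of $G$ by $U$, restricting to $\widehat\Pi$,
in which those elements act on $U$ by $\kappa$.
\end{itemize}
Thus $G/\Pi$ acts on $X$ by an affine involution $\sigma$, which may be the
identity. The $O$-planes correspond to the $\Pi$-conjugacy classes of
elements $g\in G\smallsetminus\Pi$ with $g^2=1$. The \emph{sign} of an
$O$-plane is the class of $\widehat g^{\,2}$ in
$\widehat H^0(C_2;U)=\{\pm1\}$. On the circle group, conjugation and
inversion agree. So an extension with values in the circle group is a flat
twisting of $KR$-theory in the usual sense, in either type.

It is convenient to absorb the symplectic form into the extension. Choose a
primitive $\lambda$ of $\omega$. Each $g\in G$ lifts to maps
$(w,t)\mapsto(gw,\pm t+h(w))$ of $W\times\bR$ that multiply $dt-\lambda$ by
$\pm1$, where $g^*\omega=\pm\omega$. These lifts form an extension of $G$ by
$\bR$. Adding it to $\widehat G$ by means of $\Lambda^\times=U\times q^\bR$, we
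obtain
\[
1\to\Lambda^\times\to\tG\to G\to1,
\]
with $G\smallsetminus\Pi$ acting on $\Lambda^\times$ by $\kappa$. We write
$\tP$, $\tM$, etc., for the preimages of subgroups. The commutator pairing
$e\co\Pi\times\Pi\to\Lambda^\times$ has valuation $\pm\omega$, so the center
of $\tP$ is $\Lambda^\times$. A \emph{character} of a subgroup $\tM$ will
always be the identity on $\Lambda^\times$.

Given a brane $L$, choose on each lift $\tL$ a potential $f_{\tL}$, that is,
a primitive of $\lambda|_{\tL}$. Suppose that an element of $\tP$ has
component $\widehat\pi\in\widehat\Pi$ and carries the graph of $f_{\tL}$ to
the graph of $f_{\pi\tL}+c$. We let it act by
$q^c\widehat\pi\co E_{\tL}\to E_{\pi\tL}$. This makes
\[
I(L)=\bigoplus_{\tL}E_{\tL}
\]
the representation of $\tP$ induced from a representation $E$ of $\tM$.
Translating $\tL$ by $v$ changes the valuation of the action of $m\in M$ by
$\pm\omega(v,m)$. Hence, apart from the grading, a rank-one brane with
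lattice $M$ is the same thing as a character $\chi$ of $\tM$, up to
conjugation by $\tP$.

Fix $g\in\tG\smallsetminus\tP$, and let $S\co\kappa\cF(X)\to\cF(X)$ be the
equivalence it defines by (F3). On rank-one branes it is given by
\begin{equation}\label{eq:char}
(M,\chi)\mapsto(\sigma M,\,g\chi),\qquad
(g\chi)(m)=\kappa\bigl(\chi(g^{-1}mg)\bigr).
\end{equation}
To specify its effect on gradings, choose a compatible linear complex
structure that is preserved or reversed by $\sigma$. In type IIB the linear
part of $\sigma$ has complex determinant $\pm1$, so we may take $S$ to
preserve phases. In type IIA, $S$ acts on phases by $\phi\mapsto c-\phi$,
and the choice of $c$ amounts to a shift of $S$. In both cases $S^2$ takes
every brane to an isomorphic brane, since $g^2\in\tP$.

\subsection{The mirror abelian variety}\label{sec:mirror}
A \emph{fibration} is a primitive sublattice $N\subset\Pi$ of rank $n$ on
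which $e$ is trivial. A \emph{fibre} is a rank-one brane with lattice $N$.
A \emph{section} is a brane whose lattice is a complement to $N$ on which
$e$ is trivial.

Suppose there is a rank-one section $L_0$. We use it to identify $W$ with a
cotangent bundle $T^*V$, with $N\subset V^*$ and $\lambda=\xi\,dx$. The lifts
of a section are then the graphs of $d(f+\nu)$, $\nu\in N$, for a quadratic
polynomial $f$ on $V$. We write $L<L'$ if $f'-f$ has positive definite
Hessian, and call the fibration \emph{polarized} if there is a section
$L>L_0$. Our conventions are the usual ones: $HF^*(L,L')$ is graded by the
Morse index of $f'-f$, and the morphisms from a section to a fibre have
degree $0$.

From now on $N$ is polarized. The characters of $\tN$ form a torsor $T$
under the rigid analytic torus $\Hom(N,\Lambda^\times)$. The group
$\Gamma=\Pi/N$ acts freely on $T$ by conjugation, and the \emph{mirror} of
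$X$ is
\[
Y=T/\Gamma .
\]
Its points are the fibres. The character of $L_0$ gives a splitting
$\tP=\tN\rtimes\Gamma$.

We recall the basic facts about such quotients \cite[Ch.~6]{FvdP},
\cite{BL}. The polarization makes $Y$ an abelian variety, once an origin is
chosen. The units on $T$ are exactly the functions $\chi\mapsto\chi(\nu)$,
$\nu\in\tN$. Line bundles on $Y$ are classified by $H^1(\Gamma;\tN)$. Every
automorphism of $Y$ lifts to a monomial automorphism of $T$.

By descent and GAGA, a coherent sheaf on $Y$ is the same as a coherent sheaf
on $T$ with an action of $\tP$, covering the action on $T$, in which each
$\nu\in\tN$ acts as multiplication by the corresponding unit. If $L$ is a
section or a fibre, then $I(L)$ defines such a sheaf, which we call $\cV(L)$.
For the fibre $y$ it is $\cO_y$. For a section it is a vector bundle, because
$N$ permutes the lifts simply transitively, and $\cV(L_0)=\cO_Y$. Since
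$H^1(\Gamma;\tN)$ is the set of splittings of $\tP\to\Gamma$ up to conjugation
by $\tN$, every line bundle is $\cV(L)$ for a rank-one section $L$. It is
ample exactly when $L>L_0$.

The next lemma is the familiar theta function calculation \cite{PZ,Fuk,KS}.

\begin{lemma}\label{lem:theta}
Let $K_0<K_1$ be sections, and let $K_2$ be either a section with $K_1<K_2$
or a fibre. For $i<j$ there are identifications
\[
HF^*(K_i,K_j)=HF^0(K_i,K_j)\cong\Hom(\cV(K_i),\cV(K_j)).
\]
Under them the Floer product is composition, up to a sign that depends only
on the three lattices.
\end{lemma}
\begin{proof}
Lifts of $K_i$ and $K_j$ meet in exactly one point $p_{ij}$. So a Floer class
is an equivariant family of maps $\varphi_{ij}$, one for each pair of lifts.
Multiply $\varphi_{ij}$ by $q^{-(f_j-f_i)(p_{ij})}$, where $f_i$ and $f_j$ are
the potentials. By the definition of the action on $I(K_i)$, this identifies
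$HF^0(K_i,K_j)$ with the space of $\tP$-equivariant matrices from $I(K_i)$ to
$I(K_j)$, with no finiteness condition on their entries.

If $K_j$ is a fibre $y$, such a matrix is a map $\cV(K_i)\to\cO_y$. If $K_j$
is a section, it is an invariant formal Laurent series on $T$ with values in
$\Hom(E_i,E_j)$. Up to a bounded error, the coefficient indexed by
$\nu\in N$ has valuation at least $-\min_V(f_j-f_i+\nu)$, and this grows
quadratically in $\nu$. So the series converges on all of $T$ and is a map
$\cV(K_i)\to\cV(K_j)$. Conversely, every such map has a Laurent expansion.

Two quadratic forms, one of them definite, can be diagonalized
simultaneously. So in suitable linear symplectic coordinates, all lifts of
$K_0,K_1,K_2$ are products of $n$ lines, with the slopes in each factor in
the same cyclic order. Use the product complex structure. By the Riemann
mapping theorem each triple of lifts bounds exactly one holomorphic
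triangle, and it is regular. Translating the three lifts joins any two such
triangles, so they all have the same sign. By Stokes' theorem the area is
\[
(f_2-f_0)(p_{02})-(f_1-f_0)(p_{01})-(f_2-f_1)(p_{12}).
\]
After our rescaling, the Floer product is therefore matrix multiplication up
to that sign. Matrix multiplication is composition of maps of sheaves.
\end{proof}

We now deduce mirror symmetry without an involution. Recovering $Y$ from the
Floer ring of a sequence of sections is an idea of Seidel; see \cite{AZ}, and
compare \cite{Pol}. The last step of the proof is the automatic generation
argument of \cite{PS,Gan}.

\begin{proposition}\label{prop:hms}
There is an equivalence $\Psi\co\cF(X)\to\cD(Y)$ such that
$\Psi(K)\cong\cV(K)$ for every section and every fibre $K$.
\end{proposition}
\begin{proof}
Choose an ample line bundle $\cH$ whose section ring
$R=\bigoplus_{k\ge0}H^0(Y,\cH^k)$ is generated in degree one. Choose rank-one
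sections $L_k$, $k\in\bZ$, with $\cV(L_k)=\cH^k$.

Consider the directed subcategory on the $L_k$, in which we keep only the
scalars and the morphisms from $L_i$ to $L_j$ with $i<j$. Its cohomology lies
in degree $0$, so it is formal. By associativity, the signs in Lemma
\ref{lem:theta} form a $2$-cocycle on the ordered set $\bZ$. This has
contractible nerve, so we may remove the signs. A module over the directed
subcategory is then a complex of graded $R$-modules. Define $\Psi(K)$ to be
the sheafification of
\[
\bigoplus_{k\in\bZ}\hom(L_{-k},K).
\]
This is an enhanced exact functor to the derived category of quasi-coherent
sheaves on $Y$.

Sheafification is exact and depends only on the terms with $k\gg0$. If $K$
is a section or a fibre, Lemma \ref{lem:theta} identifies these terms with
$H^0(\cV(K)\otimes\cH^k)$, compatibly with the action of $R$. (The signs are
removed as before, after adjoining $K$ as a largest element to the ordered
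set of the $L_{-k}$ with $k\gg0$.) Hence $\Psi(K)\cong\cV(K)$.

We claim that
\begin{equation}\label{eq:ff}
\Psi\co HF^*(L_i,L_j)\to\Ext^*(\cH^i,\cH^j)
\end{equation}
is bijective. For $i<j$ this holds by construction.

For $i=j$, \eqref{eq:ff} is a homomorphism between exterior algebras on $n$
generators of degree one, so it is enough to prove injectivity in degree
one. A nonzero $x\in HF^1(L_i,L_i)=\Hom(\Gamma,\Lambda)$ defines a rank-two
section $K$, an extension of $L_i$ by itself. If $\Psi(x)=0$, then
$\cV(K)\cong\cH^i\oplus\cH^i$ by (F1). But $\cV(K)\otimes\cH^{-i}$ is the
extension of $\cO_Y$ by $\cO_Y$ with cocycle $\pm x$. It would have two
independent sections, and so would split. There would then be an analytic
function $u$ on $T$ with $u\circ\gamma-u=x(\gamma)$ for all
$\gamma\in\Gamma$. Taking constant terms of Laurent series gives $x=0$, a
contradiction.

For $i>j$, (F2) shows that any nonzero class in $HF^*(L_i,L_j)$ has nonzero
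product with some class in $HF^0(L_j,L_i)$. The case $i=j$ then shows that
\eqref{eq:ff} is injective. The two sides have the same dimension, by (F2)
and Serre duality. This proves the claim.

The $\cH^k$ split-generate $\cD(Y)$ \cite{Orl}. So $\Psi$ restricts to an
equivalence $\cG\to\cD(Y)$, where $\cG$ is the thick subcategory generated by
the $L_k$. It remains to see that every brane $K$ lies in $\cG$. By (F1) we
may assume that its representation is irreducible, so that
$HF^0(K,K)=\Lambda$. The functor $HF^0(-,K)$ on $\cG$ is representable
\cite{BvdB}. Hence there is a triangle $K'\to K\to K''$ with $K'\in\cG$ and
$HF^*(\cG,K'')=0$. It splits by (F2), so $K$ is either $K'$ or $K''$.

Let $A$ be the Hessian of $L_1$. If $(v,kAv)$ and $(v',k'Av')$ are tangent
to $K$ and $k\ne k'$, then $v$ and $v'$ are $A$-orthogonal, because $K$ is
Lagrangian. So $K$ is transverse to all but at most $n$ of the $L_k$.
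Transverse affine Lagrangians meet, so $HF^*(L_k,K)\ne0$ for some $k$.
Therefore $K=K'$.
\end{proof}

\subsection{Real structures}\label{sec:real}
The operation $\cC\mapsto\kappa\cC$ is an action of $C_2$ on the Morita
homotopy theory of $\Lambda$-linear dg categories. A \emph{Real structure} on
$\cC$ is the structure of a homotopy fixed point. It has an underlying
equivalence $\kappa\cC\to\cC$ whose square is isomorphic to the identity.

In type IIB a Real structure is a Galois descent datum, and its fixed
category is a $\Lambda_\bR$-linear form of $\cC$. In type IIA it is a
duality, with a coherent identification of the double dual. Multiplying the
isomorphism between the square and the identity by $-1$ gives the
\emph{opposite} Real structure. This twists a real form by $\bH$, and it
exchanges symmetric with skew-symmetric forms.

The following lemma supplies all the higher coherence that we need.

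\begin{lemma}\label{lem:rigid}
\textup{(a)} A $\Lambda$-linear autoequivalence of $\cD(Y)$ that fixes $\cO_Y$
and each $\cO_y$ up to shift is isomorphic to a shift.

\textup{(b)} An equivalence $\kappa\cD(Y)\to\cD(Y)$ whose square is
isomorphic to the identity underlies exactly two Real structures, and they
are opposite to each other.
\end{lemma}
In (b), Real structures are counted up to isomorphisms that are the identity
on $\cD(Y)$.
\begin{proof}
(a) All the shifts are equal, since $\Ext^*(\cO_Y,\cO_y)$ lies in degree $0$.
We may assume they are zero. Enhanced functors correspond to Fourier--Mukai
kernels \cite{Toe}. By \cite[Corollary 5.23]{Huy}, an equivalence taking
skyscraper sheaves to skyscraper sheaves is the composite of an automorphism
and a twist by a line bundle. Here the automorphism fixes every point and
the line bundle is trivial.

(b) By \cite{Toe}, the component of $\cD(Y)$ in the space of dg categories
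has $\pi_1$ equal to the group of autoequivalences, and
$\pi_2=HH^0(Y)^\times=\Lambda^\times$. For $i>2$ it has
$\pi_i=HH^{2-i}(Y)=0$. The action of $C_2$ on $\pi_2$ is $\kappa$; note that
passing to the opposite category inverts automorphisms of the identity
functor. The given equivalence is a homotopy fixed point of the
$1$-truncation. The obstruction to lifting it lies in
$H^3(C_2;\Lambda^\times)$, and the lifts form a torsor under
$H^2(C_2;\Lambda^\times)$. Now apply \eqref{eq:coh}.
\end{proof}

Suppose that $X$ has a polarized fibration, not necessarily invariant under
$\sigma$. Since $S^2$ fixes every brane, Proposition \ref{prop:hms} and Lemma
\ref{lem:rigid}(a) give $S^2\cong\id$. By Lemma \ref{lem:rigid}(b), $S$
underlies exactly two Real structures on $\cF(X)$, opposite to each other.
We call these the \emph{Fukaya categories of the orientifold}. They do not
depend on the fibration. In type IIB we identify them with the corresponding
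forms of $\cF(X)$ over $\Lambda_\bR$.

\section{The mirror of an orientifold}\label{sec:main}

Call a Real structure on $\cD(Y)$ \emph{geometric} if its underlying functor
is
\begin{equation}\label{eq:geom}
\cE\mapsto\cL\otimes\iota^*\kappa\cE,
\end{equation}
where $\cL$ is a line bundle and $\iota$ is an involution of $Y$. The
involution is conjugate-linear if $\kappa$ is conjugation, and
$\Lambda$-linear if $\kappa$ is inversion. These structures are the
orientifolds of $Y$. At a fixed point of $\iota$, a geometric structure
induces a Real structure on vector spaces. Its \emph{sign} is $+$ or $-$
according as this is real or quaternionic in the first case, and orthogonal
or symplectic in the second.

Now assume that $\sigma N=N$. Then $\tG$ normalizes $\tN$, so it acts on $T$
by \eqref{eq:char}. Our element $g$ normalizes $\Gamma$ and has its square in
$\tP$. Hence it induces an involution $\iota$ of $Y$, of the kind just
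described.

For a sheaf $\cE$ on $T$ with action $\rho$ of $\tP$, put
\[
S^\vee\cE=g_*\kappa\cE .
\]
We let $p\in\tP$ act on it by the conjugate (type IIB) or the inverse
transpose (type IIA) of $\rho(g^{-1}pg)$. In type IIA this is defined first
for locally free sheaves, and then for complexes of them. An element
$\nu\in\tN$ acts at the point $g\chi$ by
$\kappa(\chi(g^{-1}\nu g))=(g\chi)(\nu)$. So $S^\vee\cE$ is again a sheaf on
$Y$.

The map $\rho(g^2)$ is a natural isomorphism $S^\vee S^\vee\cE\to\cE$. It
satisfies the cocycle condition, because $g$ commutes with $g^2$. We have
thus defined a Real structure $S^\vee$ on $\cD(Y)$. It is geometric, with
$\cL=S^\vee\cO_Y$, and we call it the \emph{mirror orientifold}.

\begin{theorem}\label{thm:main}
Let $X$ be a torus orientifold of any dimension, with a $\sigma$-invariant
polarized fibration $N$ and mirror $Y$. Then $\Psi$ carries the two Fukaya
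categories of the orientifold to $(\cD(Y),S^\vee)$ and its opposite, after a
shift of $S$ in type \textup{IIA}. More explicitly\textup{:}
\begin{enumerate}
\item In type \textup{IIB}, $(Y,\iota)$ descends to a torsor $Y_0$ under an
abelian variety over $\Lambda_\bR$. There is an Azumaya algebra $\cA$ of
degree $2$ on $Y_0$ such that the two real Fukaya categories are
$\cD(Y_0,\cA)$ and $\cD(Y_0,\cA\otimes\bH)$.
\item In type \textup{IIA}, $\cF(X)$ with its duality is equivalent to
$\cD(Y)$ with the duality $\mathbf R\mathcal Hom(\iota^*(-),\cL)$. The two
Real structures correspond to the two $\iota$-linearizations of $\cL$.
\item The fixed points of $\iota$ are the images of those $\chi\in T$ that
are fixed by some $h\in\tG\smallsetminus\tP$. For such a pair,
$h^2\in\tN$, and the sign of $S^\vee$ at this point is
\[
\chi(h^2)\in\widehat H^0(C_2;\Lambda^\times)=\{\pm1\}.
\]
\item Conversely, every geometric Real structure on $\cD(Y)$, of either
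kind, arises in this way from a torus orientifold on $X$, with the given
$B$-field, that preserves $N$.
\end{enumerate}
\end{theorem}

The converse requires us to recover symplectic data from a group extension.
We do this first.

\begin{lemma}\label{lem:realize}
Let $\theta$ be an automorphism of $\tP$ that acts on $\Lambda^\times$ by
$\kappa$ and whose square is inner. Then there is a torus orientifold on $X$
for which $\theta$ is conjugation by an element of $\tG\smallsetminus\tP$.
\end{lemma}
\begin{proof}
The center of $\tP$ is $\Lambda^\times$. The obstruction to extending $\tP$
by $C_2$ with outer action $\theta$ therefore lies in
$H^3(C_2;\Lambda^\times)=0$. Let $\tG$ be such an extension, and put
$G=\tG/\Lambda^\times$. Since $e(\theta x,\theta y)=\kappa(e(x,y))$, the
induced linear involution of $W$ preserves $\omega$ in type IIB and reverses
it in type IIA.

Restriction $H^1(G;W)\to H^1(\Pi;W)^{C_2}$ is bijective, so the translation
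action of $\Pi$ extends to an affine action of $G$. Write $\tG$ as the sum of
an extension $\widehat G$ by $U$ and an extension by $\bR$. Restriction
$H^2(G;\bR)\to H^2(\Pi;\bR)$ is injective, for either action of $G$ on $\bR$.
So the second extension is isomorphic to the group of lifts of $G$ to
$W\times\bR$.

Over $\Pi$, this isomorphism differs from the identity by an element of
$\Hom(\Pi,\bR)$. As $\omega$ is nondegenerate, that automorphism is
conjugation by a translation of $W$. After conjugating the action of $G$ by
this translation, $\tG$ is the group attached to $\widehat G$ in
\S\ref{sec:data}.
\end{proof}

\begin{proof}[Proof of \textup{Theorem \ref{thm:main}}]
We compare $\Psi S\Psi^{-1}$ with $S^\vee$ on the structure sheaf and on
skyscraper sheaves. By \eqref{eq:char}, $S$ takes the fibre $y$ to the fibre
$\iota(y)$, up to shift. Likewise $S^\vee\cO_y$ is a shift of
$\cO_{\iota(y)}$.

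Let $L_0=(M_0,\chi_0)$. Since $\sigma N=N$, the brane $SL_0$ is, up to shift,
the section $(\sigma M_0,g\chi_0)$. Over $T$, the line bundle $\cV(L_0)$ has a
generator on which $\tM_0$ acts by $\chi_0$. Its conjugate or dual is a
generator of $S^\vee\cV(L_0)$, on which $g\tM_0g^{-1}$ acts by $g\chi_0$. Thus
\[
\cL=S^\vee\cO_Y\cong\cV(\sigma M_0,g\chi_0).
\]

By Proposition \ref{prop:hms}, the $\Lambda$-linear autoequivalence
$(S^\vee)^{-1}\Psi S\Psi^{-1}$ fixes $\cO_Y$ and every $\cO_y$ up to shift.
Lemma \ref{lem:rigid}(a) gives $\Psi S\Psi^{-1}\cong S^\vee[m]$ for some $m$.
In type IIB, squaring shows that $m=0$. In type IIA we shift $S$ to make
$m=0$. By Lemma \ref{lem:rigid}(b), the only Real structures with this
underlying functor are $S^\vee$ and its opposite. This proves the first
assertion, and also (2).

For (1), $\iota$ is a Galois descent datum on the projective variety $Y$. The
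resulting form $Y_0$ is a torsor under its Albanese variety. The rank-two
bundle $\cO_Y\oplus S^\vee\cO_Y$ is a fixed object of $S^\vee$, so its
endomorphism algebra descends to an Azumaya algebra $\cA$ on $Y_0$. Taking
sheaf homomorphisms from this bundle identifies the fixed objects of
$S^\vee$ with $\cA$-modules. Passing to the opposite structure adds the class
of $\bH$.

For (3), the description of the fixed points follows from $Y=T/\Gamma$. If
$h$ fixes $\chi$, then so does $h^2\in\tP$, and hence $h^2\in\tN$ because
$\Gamma$ acts freely. We may use $h$ in place of $g$ to define $S^\vee$. On
the fibre of a sheaf at $\chi$, the functor $S^\vee$ is then just $\kappa$,
and the isomorphism $\rho(h^2)$ is the scalar $\chi(h^2)$. Its class in
$\widehat H^0(C_2;\Lambda^\times)$ is the sign.

For (4), start from a Real structure with underlying functor
\eqref{eq:geom}. Lift $\iota$ to a monomial automorphism $\tilde\iota$ of $T$,
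conjugate-linear in type IIB. It normalizes $\Gamma$. Let
$s_0,s_1\co\Gamma\to\tP$ be splittings that define $\cO_Y$ and $\cL$.
Regarding $\tN$ as the group of units on $T$, define
\[
\theta(\nu)=\kappa\circ\nu\circ\tilde\iota^{-1}\quad(\nu\in\tN),\qquad
\theta(s_0(\gamma))=s_1(\tilde\iota\gamma\tilde\iota^{-1})\quad(\gamma\in\Gamma).
\]
The first formula intertwines the actions of $\gamma$ and
$\tilde\iota\gamma\tilde\iota^{-1}$ on $\tN$. So $\theta$ is an automorphism
of $\tP=\tN\rtimes\Gamma$, and it acts on $\Lambda^\times$ by $\kappa$.

The definition of the functor $S^\vee$ makes sense with $\theta$ in place of
conjugation by $g$, and it returns the functor \eqref{eq:geom}. Therefore
$\theta^2$ induces the identity functor, up to isomorphism. Since
$\tilde\iota^2\in\Gamma$, we may compose $\theta^2$ with an inner
automorphism so that it fixes $\tN$ pointwise. It then takes $s_0$ to a
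splitting that defines the trivial line bundle. Such a splitting is conjugate
to $s_0$ under $\tN$, so $\theta^2$ is inner.

Lemma \ref{lem:realize} now gives an orientifold whose mirror has underlying
functor \eqref{eq:geom}. By Lemma \ref{lem:rigid}(b), the given Real
structure corresponds to one of its two Fukaya categories.
\end{proof}

The Fukaya categories of an orientifold were defined without reference to a
fibration. This has the following consequence.

\begin{corollary}\label{cor:T}
The mirror orientifolds attached to two $\sigma$-invariant polarized
fibrations of the same orientifold are equivalent as categories with Real
structure, up to passing to the opposite structure and, in type
\textup{IIA}, up to shift. With the same provisos, their algebraic
$K$-groups \textup{(}type \textup{IIB)} or Grothendieck--Witt groups
\textup{(}type \textup{IIA)} agree integrally with each other and with those
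of the Fukaya category.
\end{corollary}

For the invariance of Grothendieck--Witt groups under such equivalences, see
\cite{Sch}.

\section{The ten elliptic curve orientifolds}\label{sec:ten}

Let $n=1$. Then $\tP$ is generated by $\Lambda^\times$ and elements $a,b$ with
$aba^{-1}=Qb$, where $\val Q\ne0$. Every primitive vector spans a polarized
fibration, and the mirror is always the Tate curve
$E=\Lambda^\times/Q^\bZ$. We write ${}^hx=hxh^{-1}$. If $\nu$ generates $\tN$
modulo scalars, then $z=\chi(\nu)$ is a coordinate on $T$. By
\eqref{eq:char},
\[
h\text{ fixes }\chi\iff\chi({}^h\nu)=\kappa(z).
\]
We give a presentation of $\tG$ for each theory of \cite{DMR}, and read off
its mirrors from Theorem \ref{thm:main}(3). A real curve is described by the
signs on its real components. Two components, one, or none correspond to a
quotient that is an annulus, a M\"obius strip, or a Klein bottle.

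\subsection{Symplectic involutions}
In these cases $Q\in\Lambda_\bR$, and the sign of $Q$ records the $B$-field.

\emph{The trivial involution.} Here $g$ commutes with $a$ and $b$, and
$g^2=1$. This is type I if $Q>0$, and type I with a $B$-field, written
$\mathrm I_B$, if $Q<0$. For $\nu=b$ the real locus of the mirror is
$\Lambda_\bR^\times/Q^\bZ$, with sign $+$. It has two components if $Q>0$ and
one if $Q<0$.

\emph{Four fixed points.} Here ${}^ga=\alpha a^{-1}$, ${}^gb=\beta b^{-1}$
and $g^2=1$, with $\alpha,\beta\in\{\pm1\}$. The elements $g,ag,bg,abg$ have
squares $1,\alpha,\beta,\alpha\beta Q$, which give the four signs. For
$\nu=b$, the element $g$ fixes the locus $z\bar z=\beta$, with sign $+$. The
element $ag$ fixes the locus $z\bar z=\beta Q^{-1}$, with sign $\alpha$.

So the mirror of $(+,+,+,+)$ has two positive circles, and that of
$(+,+,+,-)$ has one. The theory $(+,+,-,-)$ has $Q>0$. Its mirror has circles
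$(+,-)$ in the frame $(\alpha,\beta)=(-1,1)$, and has no real points in the
frame $(\alpha,\beta)=(1,-1)$.

\emph{The free involution $\tI$.} Here $Q>0$, $g^2=a$ and
${}^gb=Q^{1/2}b$. For $\nu=b$, the element $a^kg$ fixes $z$ only if
$Q^{k+1/2}z=\bar z$, which is impossible for reasons of valuation. The mirror
is a curve $C$ without real points. For $\nu=a$, the fixed points are the
real $z$, and the sign is that of $\chi(g^2)=z$. The mirror is the split Tate
curve with an Azumaya algebra $\cA$ of signs $(+,-)$.

\subsection{Antisymplectic involutions}
In these cases $Q$ is arbitrary.

\emph{Two fixed circles.} Here ${}^ga=a$, ${}^gb=\beta b^{-1}$ and $g^2=1$,
and the circles have signs $+$ and $\beta$. For $\nu=b$ we get
$\iota(z)=\beta z$. If $\beta=1$, then $\cL$ is trivial and the mirror is type
I. If $\beta=-1$, the mirror is $\tI$. For $\nu=a$, the element $g$ fixes
$z=\pm1$ with sign $+$, and $bg$ fixes $z=\pm Q^{1/2}$ with sign $\beta$.

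\emph{One fixed circle.} Here ${}^ga=b$, ${}^gb=a$ and $g^2=1$. For
$\nu=ab^{-1}$ we get $\iota=\id$. The sections spanned by $a$ and $b$ are
exchanged and meet once, so $\cL$ has degree $\pm1$. This is $\mathrm I_B$.
For $\nu=ab$, the element $g$ fixes $z=\pm Q^{1/2}$ with sign $+$. The element
$ag$ has square $\nu$, and fixes $z=\pm1$ with sign $z$. The mirror is
$(+,+,+,-)$.

\emph{No fixed circle.} Here $g^2=a$ and ${}^gb=Q^{-1/2}b^{-1}$. For $\nu=b$
we get $\iota(z)=Q^{-1/2}z$, which is $\tI$. For $\nu=a$, the element $g$
fixes $z=\pm1$ with sign $z$. The element $bg$ has square $Q^{-1/2}a$, and
fixes $z=\pm Q^{1/2}$ with sign $Q^{-1/2}z$. The mirror is $(+,+,-,-)$.

\medskip
These calculations give the following answer to the question raised in
\cite{Ros}.

\begin{theorem}\label{thm:ten}
Consider the three T-duality groupings of \cite{DMR}\textup{:}
\begin{center}
\upshape
\begin{tabular}{l|l}
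type IIB & type IIA\\ \hline
$\mathrm I$,\quad $(+,+,+,+)$ & annulus $(+,+)$\\
$\mathrm I_B$,\quad $(+,+,+,-)$ & M\"obius strip\\
$\tI$,\quad $(+,+,-,-)$ & annulus $(+,-)$,\quad Klein bottle
\end{tabular}
\end{center}
Take a type \textup{IIB} theory and a type \textup{IIA} theory in the same
row. Up to overall sign and shift, the real Fukaya category of the first is
the twisted derived category of the second. In the same sense, the Fukaya
category of the second, with its duality, is the derived category of the
first, with its duality. In both statements the algebraic side is the Tate
curve whose parameter $Q$ is that of the symplectic side.
\end{theorem}

By Corollary \ref{cor:T}, the dualities between two theories of the same
type in a row are also realized by equivalences of categories.

\begin{remark}
The two fibrations of $\tI$ give $\cD(C)\cong\cD(E,\cA)$. There is no
ambiguity of sign here, because the substitution $z\mapsto-z$ identifies
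$\cA$ with $\cA\otimes\bH$ up to Morita equivalence. This is the main theorem
of \cite{Ros}, for Tate curves over $\Lambda_\bR$: both categories are the
Fukaya category of a torus with a free symplectic involution. Moreover, for
$\nu=a$ the algebra on $T$ is generated over $\Lambda_\bR$ by $g^{\pm1}$ and
$i$, with $gi=-ig$. This is the twisted Laurent polynomial ring used in
\cite[\S2]{Ros} to model the circle with signs $(+,-)$. So the noncommutative
circle of that paper uniformizes its noncommutative elliptic curve.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ab} M. Abouzaid, Homological mirror symmetry without correction,
\emph{J. Amer. Math. Soc.} 34 (2021), 1059--1173.

\bibitem{AS} M. Abouzaid and I. Smith, Homological mirror symmetry for the
4-torus, \emph{Duke Math. J.} 152 (2010), 373--440.

\bibitem{AZ} M. Aldi and E. Zaslow, Seidel's mirror map for abelian
varieties, \emph{Adv. Theor. Math. Phys.} 10 (2006), 591--602.

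\bibitem{BvdB} A. Bondal and M. Van den Bergh, Generators and
representability of functors in commutative and noncommutative geometry,
\emph{Mosc. Math. J.} 3 (2003), 1--36.

\bibitem{BL} S. Bosch and W. L\"utkebohmert, Degenerating abelian varieties,
\emph{Topology} 30 (1991), 653--698.

\bibitem{CMS} R. Casta\~no-Bernard, D. Matessi and J. P. Solomon, Symmetries
of Lagrangian fibrations, \emph{Adv. Math.} 225 (2010), 1341--1386.

\bibitem{DMR} C. Doran, S. Mendez-Diez and J. Rosenberg, String theory on
elliptic curve orientifolds and $KR$-theory, \emph{Comm. Math. Phys.} 335
(2015), 955--1001.

\bibitem{FvdP} J. Fresnel and M. van der Put, \emph{Rigid analytic geometry
and its applications}, Birkh\"auser, 2004.

\bibitem{Fuk} K. Fukaya, Mirror symmetry of abelian varieties and multi-theta
functions, \emph{J. Algebraic Geom.} 11 (2002), 393--512.

\bibitem{Gan} S. Ganatra, Automatically generating Fukaya categories and
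computing quantum cohomology, arXiv:1605.07702.

\bibitem{GT} K. Gomi and G. C. Thiang, Crystallographic T-duality,
\emph{J. Geom. Phys.} 139 (2019), 50--77.

\bibitem{HW} K. Hori and J. Walcher, D-brane categories for orientifolds: the
Landau--Ginzburg case, \emph{J. High Energy Phys.} 2008, no.~4, 030.

\bibitem{Huy} D. Huybrechts, \emph{Fourier--Mukai transforms in algebraic
geometry}, Oxford Univ. Press, 2006.

\bibitem{KS} M. Kontsevich and Y. Soibelman, Homological mirror symmetry and
torus fibrations, in \emph{Symplectic geometry and mirror symmetry (Seoul,
2000)}, World Scientific, 2001, 203--263.

\bibitem{LP} Y. Lekili and T. Perutz, Arithmetic mirror symmetry for the
2-torus, arXiv:1211.4632.

\bibitem{Orl} D. Orlov, Remarks on generators and dimensions of triangulated
categories, \emph{Mosc. Math. J.} 9 (2009), 153--159.

\bibitem{PS} T. Perutz and N. Sheridan, Automatic split-generation for the
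Fukaya category, arXiv:1510.03848.

\bibitem{Pol} A. Polishchuk, Extensions of homogeneous coordinate rings to
$A_\infty$-algebras, \emph{Homology Homotopy Appl.} 5 (2003), 407--421.

\bibitem{PZ} A. Polishchuk and E. Zaslow, Categorical mirror symmetry: the
elliptic curve, \emph{Adv. Theor. Math. Phys.} 2 (1998), 443--470.

\bibitem{RR} N. Ramachandran and J. Rosenberg, Derived categories of curves
of genus one and torsors over abelian varieties, preprint, 2022.

\bibitem{RosBC} J. Rosenberg, Real Baum--Connes assembly and T-duality for
torus orientifolds, \emph{J. Geom. Phys.} 89 (2015), 24--31.

\bibitem{Ros} J. Rosenberg, Algebraic $K$-theory and derived equivalences
suggested by T-duality for torus orientifolds, arXiv:1604.04535.

\bibitem{Sch} M. Schlichting, Hermitian $K$-theory, derived equivalences and
Karoubi's fundamental theorem, \emph{J. Pure Appl. Algebra} 221 (2017),
1729--1844.

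\bibitem{Sei} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz
theory}, European Math. Soc., 2008.

\bibitem{ShF} N. Sheridan, On the Fukaya category of a Fano hypersurface in
projective space, \emph{Publ. Math. IH\'ES} 124 (2016), 165--317.

\bibitem{ShV} N. Sheridan, Versality of the relative Fukaya category,
\emph{Geom. Topol.} 24 (2020), 747--884.

\bibitem{Sol} J. P. Solomon, Involutions, obstructions and mirror symmetry,
\emph{Adv. Math.} 367 (2020), 107107.

\bibitem{Toe} B. To\"en, The homotopy theory of dg-categories and derived
Morita theory, \emph{Invent. Math.} 167 (2007), 615--667.

\end{thebibliography}
\end{document}
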